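\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp Local Limit Theorems for the Superdiffusive Elephant Random Walk
and a Criterion for Eventual Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\noindent\textbf{Keywords.} Elephant random walk; local limit
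theorem; asymptotic expansion; sharp large deviations; log-concavity.

\noindent\textbf{2020 Mathematics Subject Classification.} 60F05, 60F10, 60G50.}}

\begin{abstract}
Consider the Elephant Random Walk (ERW) $(S_n)_{n\ge1}$ on $\Z$ with memory
parameter $p\in(3/4,1)$ and first-step bias $q$. Put $a=2p-1$ and let $f_{q,a}$
be the density of $\lim S_n/n^a$. Trinas and Valle proved a uniform local limit
theorem for this walk, without a rate. We extend it to an asymptotic expansion of
arbitrary order, whose first correction gives the exact rate
\[
\lim_{n\to\infty}n^{2a-1}\sup_{j\equiv n\ ({\rm mod}\ 2)}
\left|\frac{n^a}{2}\Pp(S_n=j)-f_{q,a}\!\left(\frac{j}{n^a}\right)\right|
=\frac{\|f_{q,a}''\|_\infty}{2(2a-1)}.
\]
We then obtain a single formula for $\Pp(S_n=j)$ whose \emph{relative} error is
$O(n^{1-2a})$, uniformly over the whole range $|j|<n$. It shows that
$\Pp(S_n=j)\sim2n^{-a}f_{q,a}(j/n^a)$ exactly when $j=o(n^{(3a-1)/(2a)})$, and it
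contains the sharp local large deviations.

As an application, we prove a dichotomy for $q=1$. If $(\log f_{1,a})''<0$ on
$\R$, the law of $S_n$ is log-concave for all large $n$. Otherwise it is
log-concave for only finitely many $n$. This determines the behaviour at both
log-concavity thresholds introduced by Trinas and Valle.
\end{abstract}

\section{Introduction}

In the Elephant Random Walk (ERW) of Sch\"utz and Trimper \cite{schutz-trimper},
each step copies a uniformly chosen earlier step with probability $p$ and takes
the opposite value otherwise. The first step is $+1$ with probability $q$. We
study the superdiffusive regime $a:=2p-1\in(1/2,1)$, where $S_n/n^a$ has an almost
sure limit $\mathcal L_{q,a}$ \cite{baur-bertoin,bercu}. Gu\'erin, Laulin and
Raschel \cite{glr} showed that this limit has a smooth positive density
$f_{q,a}$. Together with Simon \cite{glrs}, they found its tail asymptotics.

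The local limit theorem in this regime is due to Trinas and Valle
\cite[Theorem 3.1]{trinas-valle}, who proved that
\begin{equation}\label{eq:TV}
\sup_{j\equiv n\ ({\rm mod}\ 2)}
\left|\frac{n^a}{2}\Pp(S_n=j)-f_{q,a}\!\left(\frac{j}{n^a}\right)\right|
\longrightarrow0.
\end{equation}
This has since been applied to last returns \cite{trinas} and escape times
\cite{mohamed}. Pemmasani \cite{pemmasani} showed that the rescaled differences of
the probability mass function (p.m.f.) also converge, locally uniformly, and that
$f_{q,a}$ is entire. The proof of \eqref{eq:TV} is by compactness. It gives no
rate, and it gives no asymptotics for $\Pp(S_n=j)$ when $|j|/n^a\to\infty$. For
$p\le3/4$, Edgeworth expansions and optimal rates were found by Murahara and
Tokumitsu \cite{murahara-tokumitsu}. At the scale $j\asymp n$ a large deviation
principle is known \cite{franchini}. Gonz\'alez Rangel \cite{gonzalez} obtained
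the asymptotics of $\E e^{\theta S_n}$ for fixed real $\theta$, and mentions sharp
large deviations as an open problem.

We determine the superdiffusive p.m.f. at all scales. Theorem \ref{thm:expansion}
is an expansion to any order in the two small parameters $n^{1-2a}$ and $n^{-1}$.
With $x=j/n^a$, it begins
\[
\frac{n^a}{2}\Pp(S_n=j)
=f_{q,a}(x)-\frac{n^{1-2a}}{2(2a-1)}f_{q,a}''(x)+O\bigl(n^{2-4a}+n^{-1}\bigr).
\]
So the rate in \eqref{eq:TV} is exactly $n^{1-2a}$, for every $a$ and $q$. Theorem
\ref{thm:global} shows that, after multiplication by explicit factors, the limit
density approximates the p.m.f. with relative error $O(n^{1-2a})$ simultaneously
for all $|j|<n$. Without these factors the ratio tends to one if and only if
$j=o(n^{(3a-1)/(2a)})$; see Corollary \ref{cor:range}.

Our starting point is a formula for $\E e^{\zeta S_n}$ in terms of the inverse of a
Schwarz--Christoffel integral. In an equivalent form it is due to Gonz\'alez
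Rangel \cite{gonzalez}. Related formulas appear in
\cite{elephant-polynomials,glrs}, and the method goes back to the analytic theory
of urns \cite{flajolet-gabarro-pekari,chauvin}. What we add is uniformity in the
complex variable $\zeta$. The exponential growth rate $\Lambda(\zeta)$ turns out
to be the Laplace exponent of a compound Poisson law with drift, and the maximum
principle gives $|\E e^{\pm\zeta S_n}|\le C|e^{n\Lambda(\zeta)}|$ on the whole
half-plane $\Re\zeta\ge0$. An exact identity then expresses the transform of $S_n$
through that of the limit.

These estimates have consequences for the shape of the p.m.f. Take $q=1$ and write
$f_a=f_{1,a}$. As in \cite{trinas-valle}, let $a_{\rm ev}$ be the supremum of the
$a'$ such that the p.m.f. is eventually log-concave for all $a\in(1/2,a')$. Let
$a_\star$ be the supremum of the $a$ for which $f_a$ is log-concave. It was
conjectured in \cite[Remark 2.3]{glrs} that $a_{\rm ev}=1$. Trinas and Valle
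refuted this by proving $a_{\rm ev}\le a_\star<0.918$ and $a_{\rm ev}\le0.80399$.
They transfer log-concavity from finite times to $f_a$, and they leave open the
behaviour at the two thresholds. We obtain a transfer in both directions:
\[
\text{the p.m.f. of $S_n$ is eventually log-concave}
\quad\Longleftrightarrow\quad(\log f_a)''<0\text{ on }\R.
\]
When this condition fails, the p.m.f. is log-concave at only finitely many times.
This is what happens at $a=a_{\rm ev}$ and at $a=a_\star$, although $f_a$ is
log-concave at both points. We do not prove that $a_{\rm ev}=a_\star$.

\section{The ERW and the Laplace transform recurrence}

Write $S_n=X_1+\dots+X_n$, where $X_i\in\{-1,1\}$, $\Pp(X_1=1)=q$ and
\begin{equation}\label{eq:step}
\Pp(X_{n+1}=1\mid X_1,\dots,X_n)=\frac12\Bigl(1+\frac{aS_n}{n}\Bigr).
\end{equation}
Fix $a\in(1/2,1)$ and $p=(1+a)/2$. The local limit theorems use two known facts:
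$S_n/n^a\to\mathcal L_{q,a}$ almost surely \cite{baur-bertoin,bercu}, and the limit
has a continuous positive density \cite[Theorem 1.3]{glr}. The walk with bias $q$
is a mixture of the walk with $q=1$ and its reflection, so
$f_{q,a}(x)=qf_a(x)+(1-q)f_a(-x)$. We therefore take $q=1$, except in statements
that mention $q$.

Let $R_n(\zeta)=\E e^{\zeta S_n}$ and $\Psi(s)=\E e^{s\mathcal L_{1,a}}$. By
\eqref{eq:step},
\begin{equation}\label{eq:rec}
R_{n+1}(\zeta)=\cosh\zeta\,R_n(\zeta)+\frac an\sinh\zeta\,R_n'(\zeta),
\qquad R_1(\zeta)=e^\zeta.
\end{equation}
We use the notation
\[
b=\frac1a,\quad\beta=\frac{b-1}2,\quad\gamma=\frac1{1+\beta}=\frac{2a}{1+a},\quad
\kappa=\frac1{2(2a-1)},\quad
\rho=\frac{\Gamma(1-b/2)\Gamma(1+\beta)}{\sqrt\pi},
\]
and $\tau_n=n^{1-2a}$. Note that $1<b<2$, $0<\beta<1/2$ and $2a-1<\gamma<1$. The
positive constants $c,C$ may change from line to line. They depend only on $a$ and
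on parameters that have been fixed.

\subsection{The exponential growth rate}

For $|\xi|\le1$ define
\[
F(\xi)=(1+\beta)\int_0^1(1-v)^\beta(1-\xi v)^\beta\,dv=1-\sum_{k\ge1}\varphi_k\xi^k.
\]
The binomial series gives
$\varphi_k=(1+\beta)\bigl|\binom\beta k\bigr|\,\mathrm B(k+1,\beta+1)\asymp k^{-1-b}$,
and $F(1)=p$. Hence $-\log F(\xi)=\sum_{k\ge1}\ell_k\xi^k$, with
$\ell_k\ge\varphi_k>0$ and $\sum_k\ell_k=-\log p$. For $\Re\zeta\ge0$ put
\begin{equation}\label{eq:Lambda}
\Lambda(\zeta)=\zeta+\log p-\log F(e^{-2\zeta})
=\zeta+\sum_{k\ge1}\ell_k\bigl(e^{-2k\zeta}-1\bigr),
\qquad\Lambda_0(\zeta)=\rho\zeta^b,
\end{equation}
and, if $e^{-2\zeta}\ne1$,
\begin{equation}\label{eq:W}
W(\zeta)=e^{-\Lambda(\zeta)}(\sinh\zeta)^{-b}
=\frac{2^b}{p}\,e^{-2\zeta/\gamma}F(e^{-2\zeta})(1-e^{-2\zeta})^{-b}.
\end{equation}
The last expression fixes the branches of $W$ and of its powers. On the closed
upper half-plane define, with principal branches,
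\[
J(z)=b\int_1^z(v-1)^\beta(v+1)^\beta\,dv.
\]
The substitution $v=z-(z-1)v'$ shows that, for $\theta>0$,
\begin{equation}\label{eq:WJ}
W(\theta)=J(\coth\theta),\qquad W'(\theta)=-b(\sinh\theta)^{-1-b}.
\end{equation}
Termwise integration gives, for $|z|>1$,
\begin{equation}\label{eq:Jinfty}
J(z)=z^b\,{}_2F_1\bigl(-\beta,-\tfrac b2;1-\tfrac b2;z^{-2}\bigr)-\rho.
\end{equation}
The constant is identified by $J(1)=0$ and Gauss's summation formula. Consequently,
for small $\zeta$ with $\Re\zeta\ge0$,
\begin{equation}\label{eq:U}
e^{-\Lambda(\zeta)}=U(\zeta)-\rho(\sinh\zeta)^b,\qquad
U(\zeta):=(\cosh\zeta)^b\,{}_2F_1\bigl(-\beta,-\tfrac b2;1-\tfrac b2;\tanh^2\zeta\bigr).
\end{equation}
The function $U$ is even and holomorphic near $0$, and
$U(\zeta)=1+\kappa\zeta^2+O(\zeta^4)$. Since $2b>2$,
\begin{equation}\label{eq:small}
\Lambda(\zeta)=\Lambda_0(\zeta)-\kappa\zeta^2+o(|\zeta|^2),\qquad\zeta\to0.
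\end{equation}
By \eqref{eq:Lambda} and \eqref{eq:small}, $\Lambda$ is strictly convex on
$[0,\infty)$, and $\Lambda'$ maps this half-line onto $[0,1)$.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda<\Lambda_0$ on $(0,\infty)$. For each $\Theta>0$ there is $c>0$
such that
\begin{equation}\label{eq:decay}
\Lambda(\theta)-\Re\Lambda(\theta+it)\ge c\,t^2(\theta+|t|)^{b-2},
\qquad0\le\theta\le\Theta,\quad0<|t|\le\pi/2.
\end{equation}
The same inequality holds for $\Lambda_0$, for all $\theta\ge0$ and $t\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:W} and \eqref{eq:WJ}, $e^{\Lambda}=\cosh\theta+a\Lambda'\sinh\theta$.
Since $0<\Lambda(\theta)<\theta$, strict convexity of the exponential on
$[-\theta,\theta]$ gives $e^\Lambda<\cosh\theta+(\Lambda/\theta)\sinh\theta$. Thus
$\theta\Lambda'<b\Lambda$, so $\Lambda(\theta)/\theta^b$ decreases strictly from its
limit $\rho$ at $0$.

The left side of \eqref{eq:decay} equals $\sum_k\ell_ke^{-2k\theta}(1-\cos2kt)$.
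Each term with $k\le\max\{1,(\theta+|t|)^{-1}\}$ is at least $ct^2k^{1-b}$, and
summing these terms proves \eqref{eq:decay}. To pass to $\Lambda_0$, apply
\eqref{eq:decay} at $(\delta\theta,\delta t)$, divide by $\delta^b$ and let
$\delta\to0$.
\end{proof}

\subsection{Uniform estimates for the transforms}

For $\Re\zeta\ge0$ and $\Re s\ge0$ set
\[
r_n^\pm(\zeta)=e^{-n\Lambda(\zeta)}R_n(\pm\zeta),\qquad
G_\pm(s^b)=e^{-\rho s^b}\Psi(\pm s).
\]
Put $\gamma_+=0$ and $\gamma_-=\gamma$. Let $T_n$ have the Gamma density
$t^{n-1}e^{-t}/\Gamma(n)$.

\begin{proposition}\label{prop:transform}
The function $\Psi$ is entire, and there are constants $d_+=1/p$, $d_->0$ and
$\Theta\ge2$ with the following properties.
\begin{enumerate}
\item[(a)] $|r_n^\pm(\zeta)|\le C$ and $|G_\pm(s^b)|\le C$ for all $n\ge1$,
$\Re\zeta\ge0$ and $\Re s\ge0$.
\item[(b)] $G_\pm(z)=d_\pm z^{-\gamma_\pm}\bigl(1+O(|z|^{-\gamma})\bigr)$ as
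$z\to\infty$ with $|\arg z|\le\pi/3$.
\item[(c)] $r_n^\pm(\zeta)=\E\,G_\pm\bigl(T_n/W(\zeta)\bigr)$ on every disc in
$\{\Re\zeta>0\}$ which has a real center and on which $\Re W>0$.
\item[(d)] Uniformly for $\Re\zeta\ge\Theta-1$,
\[
r_n^\pm(\zeta)=d_\pm\Bigl(\frac{W(\zeta)}n\Bigr)^{\gamma_\pm}
\Bigl(1+O\bigl(n^{-1}+|e^{-2\zeta}|n^{-\gamma}\bigr)\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Solution of the recurrence.} By \eqref{eq:rec} and \eqref{eq:WJ}, the
functions $Q_n(\theta)=(\sinh\theta)^{nb}R_n(\pm\theta)$ satisfy
$Q_n'=-nW'Q_{n+1}$. Define $h_\pm$ on $(0,\infty)$ by
$h_\pm(W(\theta))=Q_1(\theta)$. Induction gives
\begin{equation}\label{eq:derivative}
r_n^\pm=\frac{(-1)^{n-1}}{(n-1)!}\,W^nh_\pm^{(n-1)}(W)
\end{equation}
on $(0,\infty)$. In terms of the inverse function $Z=J^{-1}$,
\[
h_\pm=\frac{(Z^2-1)^{-\beta}}{Z\mp1}=\frac{bZ'}{Z\mp1}.
\]

\emph{The conformal map.} The Schwarz--Christoffel integral $J$ is injective on the
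upper half-plane, because $0<\arg J'<2\beta\pi<\pi$ there. Its image $\Omega$ is
bounded by the ray $[0,\infty)$, the segment from $0$ to
$P:=J(-1)\in e^{i\pi(1+\beta)}(0,\infty)$, and the ray $P+e^{i\pi b}[0,\infty)$. The
angles of $\Omega$ at $0$ and $P$ equal $(1+\beta)\pi$, so $\CC\setminus\Omega$ is
convex. The functions $Z$ and $h_\pm$ are holomorphic on $\Omega$. By
\eqref{eq:Jinfty},
\begin{equation}\label{eq:hinfty}
h_\pm(w)=w^{-1}+O(|w|^{-1-a}),\qquad w\to\infty.
\end{equation}

Near $z=1$, the function $J$ is $(z-1)^{1/\gamma}$ times a holomorphic function that
is positive at $1$. Hence $Z(w)-1$ is a convergent power series in $w^\gamma$, with
no constant term and a positive linear coefficient. It follows that
\begin{equation}\label{eq:hzero}
w\,h_\pm(w)=\Phi_\pm(w^\gamma),\qquad
\Phi_+(0)=b\gamma=\frac1p,\qquad\Phi_-(0)=0<\Phi_-'(0),
\end{equation}
with $\Phi_\pm$ holomorphic near $0$. We set $d_-=\Phi_-'(0)/\Gamma(1-\gamma)$. In
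the same way, $(w-P)h_\pm(w)$ is a convergent power series in $(w-P)^\gamma$ near
$P$.

\emph{Two Cauchy integrals.} The domain $\Omega$ contains the upper half-plane.
Reflection across $(0,\infty)$ extends $Z$, and hence $h_\pm$, from that half-plane
to $\CC\setminus(-\infty,0]$. The domain $\Omega$ also contains the half-plane
$\Pi=\{\beta\pi<\arg w<(1+\beta)\pi\}$. Reflection across $(0,P)$ extends $Z$ and
$h_\pm$ from $\Pi$ to $\CC\setminus\Sigma$, where $\Sigma=\partial\Pi\setminus(0,P)$.

In both cases $Z$ omits $\pm1$, so the extension of $h_\pm$ is holomorphic. The
slits without their tips lie in $\Omega$, so $h_\pm$ has continuous boundary values
on each side of them. Both reflections have the form $w\mapsto\omega\bar w$ with
$|\omega|=1$, and $h_\pm(\omega\bar w)=\bar\omega\,\overline{h_\pm(w)}$. Thus
\eqref{eq:hinfty} remains valid, as do the series at the tips. The jump across the
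slits is therefore $O(|w|^{-1-a})$ at infinity and $O(|w-w_0|^{\gamma-1})$ at a tip
$w_0$. It is integrable, and Cauchy's formula yields \emph{finite} complex measures
$\nu_\pm$ and $\mu_\pm$, possibly with atoms at the tips, such that
\begin{equation}\label{eq:cauchy}
h_\pm(w)=\int_{[0,\infty)}\frac{\nu_\pm(dv)}{w+v}\quad(w>0),\qquad
h_\pm(w)=\int_\Sigma\frac{\mu_\pm(dv)}{w-v}\quad(w\in\Pi).
\end{equation}
By \eqref{eq:hzero}, $\nu_+$ has an atom $1/p$ at $0$ and density $O(v^{\gamma-1})$
near $0$. The measure $\nu_-$ has no atom, and its density near $0$ is
$d_-v^{\gamma-1}/\Gamma(\gamma)+O(v^{2\gamma-1})$.

\emph{Proof of (a).} The function $\coth$ maps
$\{\Re\zeta\ge0,\ -\pi/2<\Im\zeta<0\}$ into the upper half-plane. So the identities
$W=J\circ\coth$ and \eqref{eq:derivative} extend to this set. For $0<t<\pi/2$,
\[
W(-it)=J(i\cot t)=\frac P2+ib\,e^{i\pi\beta}\int_0^{\cot t}(1+v^2)^\beta\,dv.
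\]
This point lies in $\Pi$, on the perpendicular bisector of $[0,P]$. Hence
$|W(-it)-v|\ge|W(-it)|$ for every $v\in\Sigma$, and
\[
|r_n^\pm(-it)|
=\left|\int_\Sigma\Bigl(\frac{W(-it)}{W(-it)-v}\Bigr)^n\mu_\pm(dv)\right|
\le|\mu_\pm|(\Sigma).
\]
By conjugation and continuity, this bound holds for $|t|\le\pi/2$. In the variable
$\xi=e^{-2\zeta}$ we have $r_n^\pm=p^{-n}F(\xi)^n\,\E\,\xi^{(n\mp S_n)/2}$. This is
holomorphic in the unit disc and continuous on its closure, and we have just
bounded it on the circle. The maximum principle gives the first bound in (a).

By \eqref{eq:small}, $n\Lambda(s/n^a)\to\rho s^b$. So $R_n(s/n^a)$ is bounded in $n$
for every real $s$. Uniform integrability shows that $\Psi$ is entire and that
$R_n(s/n^a)\to\Psi(s)$ for all $s\in\CC$. Thus $r_n^\pm(s/n^a)\to G_\pm(s^b)$, which
gives the second bound.

\emph{Proof of (b) and (c).} By \eqref{eq:derivative}, \eqref{eq:cauchy} and
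analytic continuation, on a disc as in (c),
\[
r_n^\pm(\zeta)=\int\Bigl(1+\frac v{W(\zeta)}\Bigr)^{-n}\nu_\pm(dv)
=\E\int e^{-vT_n/W(\zeta)}\nu_\pm(dv).
\]
Take $\zeta=s/n^a$ with $s>0$ in the first equality. Then $n/W(\zeta)\to s^b$, and
dominated convergence gives $G_\pm(z)=\int e^{-vz}\nu_\pm(dv)$ for $z>0$, hence for
$\Re z>0$. This proves (c). Part (b) follows from the behaviour of $\nu_\pm$ at $0$.

\emph{Proof of (d).} Write $[v^k]$ for the $k$th Taylor coefficient at $0$. By
\eqref{eq:W}, $|W(\zeta)^\gamma|\asymp|e^{-2\zeta}|$ for $\Re\zeta\ge1$. When
$\Re\zeta$ is large, \eqref{eq:derivative}, \eqref{eq:hzero} and analytic
continuation therefore give
\[
r_n^\pm(\zeta)=[v^{n-1}]\,\frac{\Phi_\pm\bigl(W(\zeta)^\gamma(1-v)^\gamma\bigr)}{1-v}.
\]
We use the transfer theorem of Flajolet and Odlyzko \cite{flajolet-odlyzko}: if $g$
is holomorphic on $\{|v|<2\}\setminus[1,2)$ and $|g(v)|\le|1-v|^{\alpha-1}$ there,
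then $|[v^{n-1}]g|\le C_\alpha n^{-\alpha}$. Write $\Phi_+(z)=1/p+O(z)$ and
$\Phi_-(z)=\Phi_-'(0)z+O(z^2)$, and apply the theorem to the remainders with
$\alpha=\gamma$ and $\alpha=2\gamma$. Since
$[v^{n-1}](1-v)^{\gamma-1}=n^{-\gamma}(1+O(1/n))/\Gamma(1-\gamma)$, we obtain (d).
\end{proof}

Part (c) yields an exact relation between the walk and its limit. Put
$V(\zeta)=U(\zeta)^{-a}\sinh\zeta$. For small $\theta>0$, \eqref{eq:U} says that
$(W+\rho)^{-a}=V$ and $e^\Lambda W/(W+\rho)=1/U$. Insert the definition of $G_+$ in
(c), and use
$\E[e^{-\lambda T_n}g(T_n)]=(1+\lambda)^{-n}\E\,g(T_n/(1+\lambda))$ with
$\lambda=\rho/W$. The result is
\begin{equation}\label{eq:identity}
R_n(\zeta)=U(\zeta)^{-n}\,\E\,\Psi\bigl(T_n^aV(\zeta)\bigr).
\end{equation}
Since $|\Psi(s)|\le Ce^{\rho|s|^b}$, both sides are holomorphic on a disc around $0$
that does not depend on $n$. So \eqref{eq:identity} holds on that disc.

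\section{The local limit theorem to all orders}

For $\zeta=s/n^a$ we have $\zeta^2=\tau_ns^2/n$. The functions $U(\zeta)$ and
$V(\zeta)/\zeta$ are even and equal $1$ at $0$. Their Taylor series and Stirling's
series therefore define polynomials $P_{k,l}$ through the formal identity
\begin{equation}\label{eq:formal}
U(\zeta)^{-n}\Bigl(\frac{V(\zeta)}\zeta\Bigr)^{v}\,
\frac{\Gamma(n+av)}{n^{av}\Gamma(n)}
=\sum_{k,l\ge0}(\tau_ns^2)^kn^{-l}P_{k,l}(v).
\end{equation}
For example, $P_{k,0}=(-\kappa)^k/k!$ and $P_{0,1}(v)=av(av-1)/2$. Let $\mathcal E$
be the operator $(\mathcal Eg)(x)=-(xg(x))'$.

\begin{theorem}[Complete expansion]\label{thm:expansion}
Let $a\in(1/2,1)$ and $M,L>0$. There is $C<\infty$ such that, for all $q\in[0,1]$,
$n\ge1$ and $j\equiv n\pmod2$, with $x=j/n^a$,
\begin{equation}\label{eq:expansion}
\Biggl|\frac{n^a}2\Pp(S_n=j)-\sum_{k(2a-1)+l<M}
\frac{\bigl(P_{k,l}(\mathcal E)f_{q,a}\bigr)^{(2k)}(x)}{n^{k(2a-1)+l}}\Biggr|
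\le Cn^{-M}e^{-L|x|}.
\end{equation}
\end{theorem}

We first expand the transform. Define $\mathcal M(\pm s)=|e^{\rho s^b}|$ for
$\Re s\ge0$; the two definitions agree on the imaginary axis. Proposition
\ref{prop:transform}(a) says that $|\Psi|\le C\mathcal M$. On a disc of radius
$O((1+|s|)^{1-b})$ around $s$, the function $\mathcal M$ changes by a bounded
factor. With $\mathsf D=s\,d/ds$, Cauchy's estimates give
\begin{equation}\label{eq:DPsi}
|\mathsf D^k\Psi(s)|\le C_k(1+|s|)^{bk}\mathcal M(s),\qquad s\in\CC.
\end{equation}

\begin{lemma}\label{lem:transform-expansion}
Let $\eta_0=\min\{a/4,a-1/2\}$. For each $M>0$ there are $C,K$ such that, for large
$n$ and all complex $s$ with $|s|\le n^{\eta_0}$,
\[
\Biggl|R_n(s/n^a)-\sum_{k(2a-1)+l<M}(\tau_ns^2)^kn^{-l}P_{k,l}(\mathsf D)\Psi(s)\Biggr|
\le Cn^{-M}(1+|s|)^K\mathcal M(s).
\]
\end{lemma}

\begin{proof}
Put $\zeta=s/n^a$. In the stated range, $|s|^b\le n^{1/4}$, $\tau_n|s|^2\le1$ and
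$|\zeta|^2\le1/n$. By \eqref{eq:identity},
\[
R_n(\zeta)=U(\zeta)^{-n}\,\E\,\Psi(se^Y),\qquad
Y=a\log\frac{T_n}n+\log\frac{V(\zeta)}\zeta.
\]
Here $|U(\zeta)^{-n}|\le C$ and $\E|Y|^d\le C_dn^{-d/2}$ for every $d$.

Apply Taylor's formula of order $d$ to $v\mapsto\Psi(se^{vY})$ on $[0,1]$. On the
event $|T_n/n-1|\le n^{-1/4}$, the points $se^{vY}$ stay within $C(1+|s|)^{1-b}$ of
$s$. By \eqref{eq:DPsi}, the remainder is then at most
$C|Y|^d(1+|s|)^{bd}\mathcal M(s)$. The complementary event has probability
$O(e^{-c\sqrt n})$. Moreover,
\[
\E|\Psi(se^Y)|^2\le C\,\E e^{C|s|^bT_n/n}\le Ce^{Cn^{1/4}},
\qquad\mathcal M(s)\ge e^{-\rho n^{1/4}}.
\]
By the Cauchy--Schwarz inequality, the complementary event contributes
$O(e^{-c\sqrt n}\mathcal M(s))$ to the expected remainder. Thus
\[
R_n(\zeta)=\sum_{r<d}\frac{U(\zeta)^{-n}\E Y^r}{r!}\,\mathsf D^r\Psi(s)
+O\bigl(n^{-d/2}(1+|s|)^{bd}\mathcal M(s)\bigr).
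\]

The left side of \eqref{eq:formal} is $U(\zeta)^{-n}\E e^{vY}$. So the coefficient of
$\mathsf D^r\Psi(s)$ above is its coefficient of $v^r$. This coefficient is
$U(\zeta)^{-n}$ times a polynomial in $\log(V(\zeta)/\zeta)$ and the cumulants of
$\log(T_n/n)$. Both $U(\zeta)^{-n}$ and $\log(V(\zeta)/\zeta)$ are holomorphic
functions of $(\tau_ns^2,1/n)$ for $|\tau_ns^2|<2$ and small $1/n$. The cumulants
have asymptotic expansions in $1/n$, given by the derivatives of Stirling's series.
Hence \eqref{eq:formal} is a true asymptotic expansion for each coefficient. The
terms with $k(2a-1)+l\ge M$ and the remainder are $O(n^{-M}(1+|s|)^K)$. To finish,
choose $d\ge2M$ larger than the degrees of the retained polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
The operators $\mathcal E$ and $d^2/dx^2$ commute with reflection, so we may take
$q=1$. On the lines $s=\pm L+it$, Lemma \ref{lem:Lambda} and Proposition
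\ref{prop:transform}(a) give
\begin{equation}\label{eq:lines}
\mathcal M(s)\le Ce^{-c|t|^b}\quad(t\in\R),\qquad
|R_n(s/n^a)|\le Ce^{-c|t|^b}\quad(|t|\le\pi n^a/2).
\end{equation}
Choose the line on which $|e^{-sx}|=e^{-L|x|}$. Fourier inversion gives
\begin{equation}\label{eq:inversion}
\frac{n^a}2\Pp(S_n=j)=\frac1{2\pi}\int_{-\pi n^a/2}^{\pi n^a/2}R_n(s/n^a)e^{-sx}\,dt,
\qquad
f_a(x)=\frac1{2\pi}\int_\R\Psi(s)e^{-sx}\,dt.
\end{equation}
In particular, $f_a$ is entire, and each of its derivatives decays faster than any
exponential on $\R$. So it is enough to treat large $n$.

The Laplace transform of $(P_{k,l}(\mathcal E)f_a)^{(2k)}$ is
$s^{2k}P_{k,l}(\mathsf D)\Psi(s)$. Write each term of \eqref{eq:expansion} as an
inversion integral and subtract. By Lemma \ref{lem:transform-expansion}, the range
$|s|\le n^{\eta_0}$ contributes $O(n^{-M}e^{-L|x|})$. By \eqref{eq:DPsi} and
\eqref{eq:lines}, the rest of each integral is $O(e^{-cn^{b\eta_0}}e^{-L|x|})$.
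\end{proof}

\begin{corollary}[Optimal rates]\label{cor:rates}
For $a\in(1/2,1)$ and $q\in[0,1]$, with $j$ running over the integers of the parity
of $n$,
\begin{align*}
n^{2a-1}\sup_j\Bigl|\frac{n^a}2\Pp(S_n=j)-f_{q,a}(j/n^a)\Bigr|
&\longrightarrow\kappa\|f_{q,a}''\|_\infty,\\
n^{2a-1}\sum_j\Bigl|\Pp(S_n=j)-\frac2{n^a}f_{q,a}(j/n^a)\Bigr|
&\longrightarrow\kappa\|f_{q,a}''\|_1,\\
n^{2a-1}\sup_{x\in\R}\bigl|\Pp(S_n\le n^ax)-\Pp(\mathcal L_{q,a}\le x)\bigr|
&\longrightarrow\kappa\|f_{q,a}'\|_\infty.
\end{align*}
All three limits are positive.
\end{corollary}

\begin{proof}
Theorem \ref{thm:expansion} gives
$\frac{n^a}2\Pp(S_n=j)=f_{q,a}(x)-\kappa\tau_nf_{q,a}''(x)+o(\tau_n)e^{-|x|}$,
uniformly in $j$. Replacing Riemann sums by integrals costs $O(n^{-a})=o(\tau_n)$.
The limits are positive because a density on $\R$ cannot be affine.
\end{proof}

\section{The local limit theorem on the whole support}

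For $0\le y<1$ let $\theta=\theta(y)$ and $\theta_0=\theta_0(y)$ be the nonnegative
solutions of $\Lambda'(\theta)=y$ and $\Lambda_0'(\theta_0)=y$. Thus
$\theta_0=(ay/\rho)^{1/(2\beta)}$. Define
\[
I(y)=y\theta-\Lambda(\theta),\qquad I_0(y)=y\theta_0-\Lambda_0(\theta_0),\qquad
\Xi_\pm(y)=\sqrt{\frac{\Lambda_0''(\theta_0)}{\Lambda''(\theta)}}\,
\bigl(\theta_0^bW(\theta)\bigr)^{\gamma_\pm},
\]
with $\Xi_\pm(0)=1$. Here $I$ is the large deviation rate function of the walk, and
$I_0$ is the exponent in the tails of $f_a$. Near the ends of the support we also
need the Stirling ratio $\sigma(m)=\sqrt{2\pi m}\,m^me^{-m}/m!$. For $m\ge1$ it lies
in $(1/2,1)$ and equals $1+O(1/m)$.

\begin{theorem}[Uniform relative error]\label{thm:global}
Let $a\in(1/2,1)$. For $0\le j<n$ with $j\equiv n\pmod2$, put $x=j/n^a$, $y=j/n$ and
$m=(n-j)/2$. Then, uniformly in $j$ and $q\in[0,1]$,
\[
\Pp(S_n=j)=\frac{2\sigma(m)}{n^a}
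\Bigl[q\,\Xi_+(y)f_a(x)+(1-q)\,\Xi_-(y)f_a(-x)\Bigr]
e^{-n(I(y)-I_0(y))}\bigl(1+O(n^{1-2a})\bigr).
\]
\end{theorem}

Negative $j$ are covered by exchanging $q$ and $1-q$, and $\Pp(S_n=n)=qp^{n-1}$. At
$j=0$, Theorem \ref{thm:expansion} shows that the relative error has exact order
$n^{1-2a}$ whenever $f_a''(0)\ne0$. By \cite[Theorem 1.2]{pemmasani}, this excludes
only one value of $a$.

We will write the p.m.f. and the density as saddle-point integrals. Estimating the
two separately is not accurate enough near the center. Near the ends of the
support, the Gaussian approximation of the first integral fails. The next lemma
handles both difficulties by comparing two such integrals directly.

\begin{lemma}\label{lem:comparison}
Fix $\eta,c_0,K>0$. Let $N\ge1$ and $\varepsilon>0$, and let
$\mathcal T\supset[-\eta,\eta]$ be an interval. For $r=0,1$, let $\lambda_r,g_r$ be
holomorphic on the disc $|u|\le\eta$ and continuous on $\mathcal T$. Put
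$\Delta=|\lambda_1-\lambda_0|+|g_1-g_0|$, and assume:
\begin{enumerate}
\item[(i)] $\lambda_r(0)=\lambda_r'(0)=0$, $g_r(0)=1$, and $v_r:=-\lambda_r''(0)$ is real;
\item[(ii)] on the disc, $|\lambda_r|+|g_r|+\Delta/\varepsilon\le K$;
\item[(iii)] on $\mathcal T$, $\Re\lambda_r(u)\le-c_0\min\{u^2,|u|\}$ and
$|g_r|+\Delta/\varepsilon\le K(N+|u|)^K$.
\end{enumerate}
Then $\mathcal I_r=\sqrt{Nv_r/(2\pi)}\int_{\mathcal T}e^{N\lambda_r}g_r\,du$ satisfy
\[
\mathcal I_r=1+O(1/N),\qquad\mathcal I_1-\mathcal I_0=O(\varepsilon/N),
\]
with constants depending only on $\eta,c_0,K$.
\end{lemma}

\begin{proof}
For $r\in[0,1]$ let $(\lambda,g,v)=(1-r)(\lambda_0,g_0,v_0)+r(\lambda_1,g_1,v_1)$.
The bounds on $\lambda_0,\lambda_1,g_0,g_1$ pass to $\lambda,g$, and
$2c_0\le v\le C$. Write
$\langle\psi\rangle=\sqrt{Nv/(2\pi)}\int_{\mathcal T}e^{N\lambda}\psi\,du$. Suppose
that $\psi$ is holomorphic and $O(1)$ on the disc, and $O((N+|u|)^C)$ on
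$\mathcal T$. Then
\begin{equation}\label{eq:laplace}
\langle\psi\rangle=\psi(0)+O(N^{-1}),\qquad
\langle\psi\rangle=\frac{\psi''(0)}{2Nv}+O(N^{-2})\quad\text{if }\psi(0)=\psi'(0)=0.
\end{equation}
Indeed, the range $|u|>\eta/2$ contributes $O(e^{-cN})$. On $[-\eta/2,\eta/2]$,
\[
e^{N\lambda(u)}=e^{-Nvu^2/2}\Bigl(1+\frac{N\lambda'''(0)u^3}6\Bigr)
+O\bigl((Nu^4+N^2u^6)e^{-cNu^2}\bigr).
\]
Multiply by the Taylor expansion of $\psi$. The odd terms integrate to zero, and
\eqref{eq:laplace} follows. Taking $\psi=g$ proves the first assertion. Also,
\[
\frac{d}{dr}\langle g\rangle
=\frac{v_1-v_0}{2v}\langle g\rangle+N\langle(\lambda_1-\lambda_0)g\rangle
+\langle g_1-g_0\rangle.
\]
By \eqref{eq:laplace}, the three terms equal $(v_1-v_0)/(2v)$, $-(v_1-v_0)/(2v)$ and
$0$, each up to $O(\varepsilon/N)$. Integration over $r$ proves the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
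It is enough to estimate $\Pp(S_n=\pm j)$ for $q=1$ and large $n$. Fix the sign and
write $r_n,G$ for $r_n^\pm,G_\pm$. Take $\Theta$ from Proposition
\ref{prop:transform}, and let $N_0$ be a sufficiently large constant.

By \eqref{eq:small}, $\Lambda-\Lambda_0=O(|\zeta|^2)$ on bounded subsets of
$\{\Re\zeta\ge0\}$. For $0<\theta\le\Theta$, Cauchy's estimates give
$\Lambda'-\Lambda_0'=O(\theta)$ and $\Lambda''-\Lambda_0''=O(1)$ at $\theta$.
Together with \eqref{eq:W}, this shows that, for such $\theta$ and
$|\zeta-\theta|\le\theta/2$,
\begin{equation}\label{eq:close}
|\log(\theta_0/\theta)|+|\log(\zeta^bW(\zeta))|+|\log\Xi_\pm(y)|\le C\theta^{2-b}.
\end{equation}

\emph{Case 1: $n\theta^b\le N_0$.} Here $x=n^{1-a}\Lambda'(\theta)$ is bounded. Since
$f_a>0$, Theorem \ref{thm:expansion} gives
$\Pp(S_n=\pm j)=2n^{-a}f_a(\pm x)(1+O(\tau_n))$. As $I$ and $I_0$ are Legendre
transforms, for every $y$ we have
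\begin{equation}\label{eq:legendre}
(\Lambda_0-\Lambda)(\theta_0)\le I(y)-I_0(y)\le(\Lambda_0-\Lambda)(\theta).
\end{equation}
Since $\theta=O(n^{-a})$, each of $e^{-n(I-I_0)}$, $\Xi_\pm(y)$ and $\sigma(m)$ is
$1+O(\tau_n)$. This settles Case 1.

In the other cases we use the inversion formulas along the lines through $\theta$
and $\theta_0$:
\begin{align}
\Pp(S_n=\pm j)&=\frac1\pi\int_{-\pi/2}^{\pi/2}
e^{n\Lambda(\theta+it)-j(\theta+it)}r_n(\theta+it)\,dt
=:\frac{2e^{-nI(y)}r_n(\theta)}{\sqrt{2\pi n\Lambda''(\theta)}}\,\mathcal P,
\label{eq:P}\\
\frac2{n^a}f_a(\pm x)&=\frac1\pi\int_\R
e^{n\Lambda_0(\theta_0+it)-j(\theta_0+it)}G\bigl(n(\theta_0+it)^b\bigr)\,dt
=:\frac{2e^{-nI_0(y)}G(n\theta_0^b)}{\sqrt{2\pi n\Lambda_0''(\theta_0)}}\,\mathcal F.
\notag
\end{align}
The theorem follows once we show that
\begin{equation}\label{eq:goal}
\frac{r_n(\theta)}{G(n\theta_0^b)}
=\bigl(\theta_0^bW(\theta)\bigr)^{\gamma_\pm}(1+O(\tau_n)),
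\qquad\frac{\mathcal P}{\mathcal F}=\sigma(m)(1+O(\tau_n)).
\end{equation}

\emph{Case 2: $n\theta^b>N_0$ and $\theta\le\Theta$.} Put $N=n\theta^b$ and
$\varepsilon=\theta^{2-b}=\tau_nN^{2a-1}$. Since $\gamma>2a-1$,
\begin{equation}\label{eq:scales}
\varepsilon N^{-1}\le\varepsilon N^{-\gamma}\le\tau_n\le\varepsilon.
\end{equation}
Let $\mathcal T=[-\pi/(2\theta),\pi/(2\theta)]$. Write $\zeta=\theta(1+iu)$ and
$z_0(u)=n\theta_0^b(1+iu)^b$, and set
\begin{align*}
\lambda_1(u)&=\theta^{-b}\bigl[\Lambda(\zeta)-\Lambda(\theta)-i\theta uy\bigr],
&g_1(u)&=r_n(\zeta)/r_n(\theta),\\
\lambda_0(u)&=\rho(\theta_0/\theta)^b\bigl[(1+iu)^b-1-ibu\bigr],
&g_0(u)&=G(z_0(u))/G(z_0(0)).
\end{align*}
We check the hypotheses of Lemma \ref{lem:comparison}. Condition (i) is clear, and
the bounds on $\Re\lambda_r$ come from Lemma \ref{lem:Lambda}. On $\mathcal T$ and on
the disc $|u|\le1/2$, both phases equal
$\rho[(1+iu)^b-1-ibu]+O(\varepsilon(1+|u|)^2)$. It remains to examine $g_0$ and $g_1$.

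By \eqref{eq:close} and Cauchy's estimate, we can fix a small $\eta$ such that
$z_0(u)$ and $z(u):=n/W(\zeta)$ lie in the sector $|\arg z|\le\pi/4$ for complex
$|u|\le\eta$. Both have modulus of order $N$, and $\log(z_0/z)=O(\varepsilon)$. By
Proposition \ref{prop:transform}(b) and Cauchy's estimates, the $k$th derivative of
$z^{\gamma_\pm}G(z)$ is $O(|z|^{-k-\gamma})$ in this sector, for $k=1,2$. Hence
\[
G(z)=G(z_0)(z_0/z)^{\gamma_\pm}\bigl(1+O(\varepsilon N^{-\gamma})\bigr),
\qquad|zG'(z)|+|z^2G''(z)|\le C|G(z)|.
\]
By Proposition \ref{prop:transform}(c), $r_n(\zeta)=\E\,G(zT_n/n)$. Expand to second
order in $T_n/n-1$, which has mean $0$ and variance $1/n$. The event
$|T_n/n-1|>1/2$ is negligible: its probability is $O(e^{-cn})$, while $G$ is bounded
and $|G(z)|\ge cn^{-\gamma}$. We obtain $r_n(\zeta)=G(z)(1+O(1/n))$. By
\eqref{eq:scales},
\[
r_n(\zeta)=G(z_0)(z_0/z)^{\gamma_\pm}(1+O(\tau_n)),\qquad|u|\le\eta.
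\]
This proves (ii). At $u=0$ it is the first part of \eqref{eq:goal}.

For $u\in\mathcal T$ put $s=n^a\zeta$, so that $|s|^b=N|1+iu|^b$. For some $K$,
\[
|r_n(\zeta)-G(s^b)|\le C\tau_n(1+|s|)^K.
\]
If $|s|\le n^{\eta_0}$, this follows from Lemma \ref{lem:transform-expansion} with
$M=2a-1$, because $n\Lambda(\zeta)=\rho s^b+O(\tau_n|s|^2)$. If $|s|>n^{\eta_0}$, it
follows from Proposition \ref{prop:transform}(a) once $K\eta_0\ge1$. Next,
\eqref{eq:DPsi} gives $|wG'(w)|\le C(1+|w|)$. Since $z_0=(\theta_0/\theta)^bs^b$, we
get $|G(s^b)-G(z_0)|\le C\varepsilon(1+|s|^b)$. Finally, the numerators of $g_0,g_1$
are bounded and their denominators are at least $cN^{-\gamma}$. These estimates
prove (iii).

Now $\mathcal P=\mathcal I_1$. Outside $\mathcal T$ we have
$N\Re\lambda_0(u)\le-cN|u|^b$ and $N|u|^b\ge n$, so
$\mathcal F=\mathcal I_0+O(e^{-cn})$. Lemma \ref{lem:comparison} and
\eqref{eq:scales} give $\mathcal F\ge1/2$ and $\mathcal P-\mathcal F=O(\tau_n)$. Since
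$y\le\Lambda'(\Theta)<1$, we have $\sigma(m)=1+O(1/n)$, and \eqref{eq:goal} follows.

\emph{Case 3: $\theta>\Theta$.} Now $\theta_0$ lies in a compact subset of
$(0,\infty)$. Parts (b) and (d) of Proposition \ref{prop:transform} give the first
part of \eqref{eq:goal}, with error $O(n^{-\gamma})$. The first assertion of Lemma
\ref{lem:comparison}, applied to the integral defining $\mathcal F$ with large
parameter $n\theta_0^b$, gives $\mathcal F=1+O(1/n)$.

To estimate $\mathcal P$, put $\xi=e^{-2\theta}$. By \eqref{eq:Lambda},
$m=n\sum_kk\ell_k\xi^k\asymp n\xi$. In particular, $1/n\le C\xi$. We apply Lemma
\ref{lem:comparison} with $N=m$, $\varepsilon=\xi$, $\eta=1/2$,
$\mathcal T=[-\pi/2,\pi/2]$ and
\begin{align*}
\lambda_1(u)&=\frac{\sum_k\ell_k\xi^k(e^{-2iku}-1+2iku)}{\sum_kk\ell_k\xi^k},
&g_1(u)&=\frac{r_n(\theta+iu)}{r_n(\theta)},\\
\lambda_0(u)&=e^{-2iu}-1+2iu,
&g_0(u)&=e^{-2i\chi u}.
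\end{align*}
Here $\chi=0$ for the sign $+$ and $\chi=1$ for the sign $-$. On $\mathcal T$,
$\Re\lambda_r\le-c(1-\cos2u)$. On $\mathcal T$ and on the disc,
$\lambda_1-\lambda_0=O(\xi)$. On the same sets, $g_1-g_0=O(\xi)$ by Proposition
\ref{prop:transform}(d) and \eqref{eq:W}. Therefore
$\mathcal P=\mathcal I_0+O(\xi/m)=\mathcal I_0+O(1/n)$. The integral $\mathcal I_0$ is
a multiple of a Poisson probability:
\[
\mathcal I_0=\sqrt{2\pi m}\;\frac{e^{-m}m^{m-\chi}}{(m-\chi)!}=\sigma(m).
\]
This proves \eqref{eq:goal} and completes the proof.
\end{proof}

The theorem identifies the range in which the limit density alone gives the correct
asymptotics. The critical exponent is $1-\beta=(3a-1)/(2a)\in(a,1)$.

\begin{corollary}\label{cor:range}
Let $q\in[0,1]$, $|j_n|<n$ and $j_n\equiv n\pmod2$. If
$|j_n|/n^{1-\beta}\to t\in[0,\infty]$, then
\[
\frac{n^a\,\Pp(S_n=j_n)}{2f_{q,a}(j_n/n^a)}\longrightarrow
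\exp\bigl(-\kappa(at/\rho)^{1/\beta}\bigr).
\]
Hence the ratio tends to $1$ if and only if $j_n=o(n^{(3a-1)/(2a)})$.
\end{corollary}

\begin{proof}
By reflection and passage to subsequences, we may assume that $j_n\ge0$ and that
$y=j_n/n$ converges. If $y\to0$, then $\Xi_\pm(y)$ and $\sigma(m)$ tend to $1$. By
\eqref{eq:small}, \eqref{eq:close} and \eqref{eq:legendre},
\[
n(I(y)-I_0(y))=(\kappa+o(1))\,n\theta_0^2
=(\kappa+o(1))\Bigl(\frac{aj_n}{\rho n^{1-\beta}}\Bigr)^{1/\beta}.
\]
If the limit of $y$ is positive, then $t=\infty$. Lemma \ref{lem:Lambda} and
\eqref{eq:legendre} give $I(y)-I_0(y)\ge c$. Also
$\Lambda''(\theta)=4\sum_kk^2\ell_ke^{-2k\theta}\ge4m/n$, so $\Xi_\pm(y)=O(\sqrt n)$.
The ratio therefore tends to $0$.
\end{proof}

\begin{remark}[Sharp large deviations]
For $q=1$ and $y=j/n$ in a compact subset of $(0,1)$, formulas \eqref{eq:P} and
\eqref{eq:goal} and Proposition \ref{prop:transform}(b) give
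\[
\Pp(S_n=\pm j)=\frac{2d_\pm}{\sqrt{2\pi n\Lambda''(\theta)}}
\Bigl(\frac{W(\theta)}n\Bigr)^{\gamma_\pm}e^{-nI(y)}\bigl(1+O(n^{-\gamma})\bigr),
\]
since in this range $\mathcal P=1+O(1/n)$ and the first error in \eqref{eq:goal} is
$O(n^{-\gamma})$. A deviation against the first step thus costs an extra factor of
order $n^{-2a/(1+a)}$.
\end{remark}

\section{The criterion for eventual log-concavity}

In this section $q=1$. Put $u_{n,k}=\Pp(S_n=2k-n)$, which is positive exactly for
$1\le k\le n$. As in \cite{trinas-valle}, we call $(u_{n,k})_k$ the $n$th row. Set
\[
x_{n,k}=\frac{2k-n}{n^a},\qquad D_{n,k}=u_{n,k}^2-u_{n,k-1}u_{n,k+1},\qquad
H_a=(f_a')^2-f_af_a''=-f_a^2(\log f_a)''.
\]
The row is log-concave if $D_{n,k}\ge0$ for $1\le k\le n$. It is strictly
log-concave if all these inequalities are strict.

\subsection{Persistence and the tails}

The first lemma is based on an algebraic identity from the proof of
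\cite[Proposition 2.2]{glrs}.

\begin{lemma}\label{lem:persistence}
If $n_0>2a/(1-a)$ and row $n_0$ is log-concave, then so is every later row. Every row
$n\ge2n_0$ is then strictly log-concave.
\end{lemma}

\begin{proof}
Fix $n\ge n_0$ and write $u_k=u_{n,k}$. By \eqref{eq:step},
$u_{n+1,k}=A_ku_k+B_ku_{k-1}$, where $A_k=p-ak/n$ and $B_k=1-p+a(k-1)/n$. Expanding,
\begin{align*}
D_{n+1,k}={}&A_{k+1}A_{k-1}D_{n,k}+B_{k+1}B_{k-1}D_{n,k-1}\\
&+A_{k+1}B_{k-1}(u_ku_{k-1}-u_{k+1}u_{k-2})+\frac{a^2}{n^2}(u_k-u_{k-1})^2.
\end{align*}
Also $u_k(u_ku_{k-1}-u_{k+1}u_{k-2})=u_{k-1}D_{n,k}+u_{k+1}D_{n,k-1}$. So, for
$2\le k\le n$,
\begin{equation}\label{eq:Drec}
D_{n+1,k}\ge\alpha_{n,k}D_{n,k}+\alpha'_{n,k}D_{n,k-1},
\end{equation}
where
\[
\alpha_{n,k}=A_{k+1}\Bigl(A_{k-1}+B_{k-1}\frac{u_{k-1}}{u_k}\Bigr),\qquad
\alpha'_{n,k}=B_{k-1}\Bigl(B_{k+1}+A_{k+1}\frac{u_{k+1}}{u_k}\Bigr).
\]
Both coefficients are positive, because $A_{n+1}=(1-a)/2-a/n>0$ and $B_1>0$. The end
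values $D_{n,1}$ and $D_{n,n}$ are always positive. By induction on $r$, row $n_0+r$
is log-concave, with $D_{n_0+r,k}>0$ for $1\le k\le r+1$ and for
$n_0\le k\le n_0+r$. These two ranges cover the row when $r\ge n_0$.
\end{proof}

\begin{lemma}\label{lem:tails}
For each $a\in(1/2,1)$ there is $X_0$ such that, for all large $n$, $D_{n,k}>0$
whenever $1\le k\le n$ and $|x_{n,k}|\ge X_0$.
\end{lemma}

\begin{proof}
We may assume that $2k-n=\pm j$ with $0<j<n$. For large $X_0$ we are in Case 2 or
Case 3 of the proof of Theorem \ref{thm:global}. Let $\omega=\theta$ in Case 2 and
$\omega=1$ in Case 3, and form $\langle\cdot\rangle$ with the phase $\lambda_1$. Put
$w_l=\langle g_1e^{-2il\omega u}\rangle$ for $l=0,\pm1$. By the inversion formula in
\eqref{eq:P}, $w_l$ equals $e^{2l\theta}\Pp(S_n=\pm(j+2l))$ times a positive factor
independent of $l$. So $D_{n,k}$ has the sign of $w_0^2-w_1w_{-1}$.

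We have
$w_{\pm1}=w_0-\langle2g_1\sin^2\omega u\rangle\mp i\langle g_1\sin2\omega u\rangle$.
By \eqref{eq:laplace},
\[
w_0=1+O(N^{-1}),\quad
\langle2g_1\sin^2\omega u\rangle=\frac{2\omega^2}{Nv_1}\bigl(1+O(N^{-1})\bigr),\quad
\langle g_1\sin2\omega u\rangle=O(\omega N^{-1}).
\]
Therefore
\[
w_0^2-w_1w_{-1}=\frac{4\omega^2}{Nv_1}\bigl(1+O(N^{-1})\bigr),
\]
which is positive when $N$ exceeds a constant $N_1$. In Case 2 we have
$|x_{n,k}|\asymp N^{1-a}$, so $N>N_1$ if $X_0$ is large enough.

There remains Case 3 with $m\le N_1$. There $\xi=O(1/n)$, so
$w_l=\sqrt{2\pi m}\,\pi_{m-\chi-l}+O(1/n)$, where $(\pi_r)_{r\in\Z}$ is the Poisson
p.m.f. of mean $m$. Since $\pi_r^2>\pi_{r-1}\pi_{r+1}$ for $r\ge0$, and only finitely
many $m$ occur, the claim holds for large $n$.
\end{proof}

\subsection{The criterion and the boundary points}

\begin{theorem}\label{thm:criterion}
Let $a\in(1/2,1)$ and $q=1$.
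\begin{enumerate}
\item If $(\log f_a)''<0$ on $\R$, all sufficiently late rows are strictly
log-concave.
\item Otherwise, only finitely many rows are log-concave.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:expansion} with $M=2$ gives
$\frac{n^a}2u_{n,k}=\phi_n(x_{n,k})+O(n^{-2})$, where $\phi_n\to f_a$ uniformly
together with all derivatives. The mesh is $2n^{-a}$, and $n^{-2}=o(n^{-2a})$.
Taylor's formula shows that, uniformly for bounded $x_{n,k}$,
\begin{equation}\label{eq:bulk}
n^{4a}D_{n,k}=16H_a(x_{n,k})+o(1),\qquad
\frac{u_{n,k-1}+u_{n,k+1}}{u_{n,k}}=2+O(n^{-2a}).
\end{equation}
The first formula and Lemma \ref{lem:tails} prove part 1.

For part 2, suppose that infinitely many rows are log-concave. We must show that
$H_a(x_0)>0$ for every $x_0$. By Lemma \ref{lem:persistence}, all late rows are
strictly log-concave. By \eqref{eq:bulk}, $H_a\ge0$. The entire function $H_a$ is not
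identically zero, since $\log f_a$ is not affine. We may therefore choose $X>|x_0|$
and $\delta>0$ such that $H_a>0$ on $\{X\le|x|\le X+\delta\}$. By \eqref{eq:bulk},
there is $c_1>0$ such that $n^{4a}D_{n,k}\ge c_1$ when $n$ is large and $x_{n,k}$ lies
in this set. Put
\[
m_n=\min\Bigl\{c_1,\ \min_{|x_{n,k}|\le X}n^{4a}D_{n,k}\Bigr\}.
\]
Then $m_n>0$ for all large $n$.

If $|x_{n+1,k}|\le X$ and $n$ is large, then $x_{n,k}$ and $x_{n,k-1}$ lie in
$[-X-\delta,X+\delta]$. Since $A_k+B_k=1-a/n$, the second formula in \eqref{eq:bulk}
gives
\[
\alpha_{n,k}+\alpha'_{n,k}=\Bigl(1-\frac an\Bigr)\Bigl(1-\frac{3a}n\Bigr)+O(n^{-2a}).
\]
Multiplying \eqref{eq:Drec} by $(n+1)^{4a}$, we obtain
$m_{n+1}\ge(1-Cn^{-2a})m_n$. As $2a>1$, it follows that $\liminf m_n>0$. By
\eqref{eq:bulk}, $H_a(x_0)>0$.
\end{proof}

\begin{corollary}\label{cor:boundary}
The threshold $a_{\rm ev}$ is determined by the limit densities:
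\[
a_{\rm ev}=\min\bigl\{a\in(1/2,1):(\log f_a)''(x)\ge0\text{ for some }x\in\R\bigr\}.
\]
If $a=a_{\rm ev}$ or $a=a_\star$, then $f_a$ is log-concave, $(\log f_a)''$ has a real
zero, and only finitely many rows are log-concave.
\end{corollary}

\begin{proof}
Let $\mathcal O$ be the set of $a\in(1/2,1)$ with $H_a>0$ on $\R$. Let
$\mathcal C\supset\mathcal O$ be the set of $a$ for which $f_a$ is log-concave. By
Theorem \ref{thm:criterion}, the rows are eventually log-concave exactly when
$a\in\mathcal O$.

The set $\mathcal O$ is open. Indeed, if $a\in\mathcal O$, some row $n_0>2a/(1-a)$ is
strictly log-concave. This remains true for nearby parameters, and Lemma
\ref{lem:persistence} applies to them. The set $\mathcal C$ is closed in $(1/2,1)$.
Indeed, the moments of $\mathcal L_{1,a}$ are continuous in $a$, by the explicit
recursion in \cite[Theorem 1.4]{glr}. They determine the law, because $\Psi$ is
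entire. So the law is weakly continuous in $a$, and weak limits preserve
log-concavity.

We know that $a_{\rm ev}\ge(\sqrt5-1)/2$ by \cite[Proposition 2.2]{glrs}, and that
$a_\star<1$ by \cite[Proposition 4.2]{trinas-valle}. Hence $a_{\rm ev}$ is the least
point of $(1/2,1)\setminus\mathcal O$, and $a_\star=\max\mathcal C$. The first point
is a limit of points of $\mathcal O$, so it lies in $\mathcal C$. The second cannot
lie in the open subset $\mathcal O$ of $\mathcal C$. Thus both belong to
$\mathcal C\setminus\mathcal O$, and part 2 of Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}
We have not proved that $a_{\rm ev}=a_\star$. By Corollary \ref{cor:boundary}, this
question no longer involves the finite-time distributions. It is equivalent to the
following statement about the densities: if $(\log f_a)''$ vanishes somewhere, then
$(\log f_{a'})''$ takes a positive value for every $a'\in(a,1)$.
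\end{remark}

\end{document}
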